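\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Circ}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\mindag}{\mathrm{dag}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the universal tree balancing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal balancing theorem of Ganardi and Lohrey states that a term of size $n$ can be converted in DLOGTIME-uniform $\TC^0$ into a tree straight-line program of depth $O(\log n)$ and size $O(n/\log n)$. We give a short, self-contained proof. Every node receives a key, namely the size of its subtree plus the size of the subtree of its heavy child. The heavy paths are cut along dyadic intervals of keys, and equal subterms of the resulting expression are shared. One elementary lemma yields both the depth and the size bound. The proof needs no tree contraction, no preprocessing, no reduction to binary trees and no normalization.
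\end{abstract}

\maketitle

\section{Introduction}

The time needed to evaluate an expression bottom-up in parallel is governed by its depth. Tree balancing is the task of replacing an expression of size $n$ by an equivalent expression or circuit of depth $O(\log n)$. The classical solutions are due to Spira \cite{Spira71} for Boolean expressions and to Brent \cite{Brent74} for arithmetic expressions.

Ganardi, Hucke, Je\.z, Lohrey and Noeth \cite{GHJLN17} isolated the part of this task that does not depend on the meaning of the symbols. They work with tree straight-line programs (TSLPs), which are circuits that assemble a term from smaller terms and from terms with one hole. For every term of size $n$ they construct, in logarithmic space or in linear time, a TSLP of depth $O(\log n)$ and size $O(n/\log n)$. A logspace construction is of no use, however, if the aim is an $\NC^1$ upper bound, as in the work of Buss \cite{Bus87} on Boolean expressions and its generalization by Krebs, Limaye and Ludwig \cite{KLL17}. The \emph{universal balancing theorem} of Ganardi and Lohrey \cite{GL19} removes this obstacle: a TSLP with the same bounds can be computed in DLOGTIME-uniform $\TC^0$.

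Their proof, which is the only one we are aware of, builds a decomposition of the input tree in four stages:
\begin{itemize}
\item Binary trees are decomposed by the tree contraction algorithm of Abrahamson et al.\ \cite{ADKP89}, whose rounds are described in $\TC^0$ following Buss \cite{Buss93} and Elberfeld, Jakoby and Tantau \cite{EJT12}.
\item For the size bound, the tree is first cut into the bridges of Gazit, Miller and Teng \cite{GMT88}, which are decomposed by a second method.
\item Other trees are embedded into binary trees, and the decomposition is repaired wherever it does not respect the embedding.
\item The result is refined to a normal form that matches the TSLP operations.
\end{itemize}
Each stage has to preserve the bounds obtained in the earlier ones.

\subsection{Main results}

We prove the universal balancing theorem in its full form (Theorem~\ref{thm:main}): the ranked alphabet is arbitrary, the TSLP is in normal form, and it is output in extended connection representation. The four stages are replaced by a single definition. Write $|v|$ for the size of the subtree at a node $v$, and $v'$ for a child of $v$ with a largest subtree. On each heavy path $v,v',v'',\dots$ we group the nodes according to the leading bits of their \emph{keys}
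\[
\kappa(v)=|v|+|v'|.
\]
The groups, which we call blocks, already are the gates of a TSLP in normal form. They are obtained from subtree sizes without recursion, which puts the construction in $\TC^0$. The analysis rests on one fact (Lemma~\ref{lem:eight}): along a path of this TSLP, at most eight gates produce pieces whose sizes lie between the same two consecutive powers of two. This bounds the depth, and by double counting it also bounds the number of gates that remain after equal subterms are shared. The only outside result we use is the standard logical characterization of uniform $\TC^0$.

The ingredients of the construction are classical. Heavy paths, and the idea of reaching logarithmic depth by putting a weight-balanced tree on each of them, go back to Sleator and Tarjan \cite{ST83}. Our keys are, up to scaling, the interval midpoints of the Gilbert--Moore code \cite{GM59}. Splitting them dyadically is the bisection method of Mehlhorn \cite{Meh77}, and Munro and Wild \cite{MW18} exploit that its splits can be predicted without running the recursion. Closest to our decomposition is the labelling scheme for nearest common ancestors of Alstrup, Gavoille, Kaplan and Rauhe \cite{AGKR04}, which uses Gilbert--Moore codes along heavy paths. A related path decomposition underlies the sequential algorithm of Ganardi, Je\.z and Lohrey \cite{GJL21} for balancing straight-line programs. From \cite{GHJLN17} we take the idea of passing to the minimal dag of a balanced derivation tree and counting large and small subtrees separately. From \cite{GL19} we take the idea of reading off the ancestor relation of that tree from the inclusion of pieces. Our contribution is to show that the heavy path construction, with nothing added, meets all requirements of the theorem at once.

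\section{Preliminaries}

\subsection{Terms and contexts}

We fix a finite ranked alphabet $\Sigma$. A \emph{term} over $\Sigma$ is a finite ordered tree with labels from $\Sigma$ in which the rank of each label equals the number of children of its node. Its \emph{size} is its number of nodes. As an input, a term is written as a string with parentheses, such as $f(a,g(b))$. We write $u\preceq v$ if $u$ is an ancestor of $v$, where $u=v$ is allowed, and $u\prec v$ if in addition $u\neq v$.

A \emph{context} is a term over $\Sigma\cup\{x\}$ in which the new constant $x$ occurs exactly once. For a context $s$ and a term or context $t$, let $s(t)$ be the result of putting $t$ in the place of $x$. The two-sorted algebra $\A(\Sigma)$ of \cite{GL19} has the terms and the contexts as its elements. Its operations are:
\begin{itemize}
\item $f\colon (t_1,\dots,t_r)\mapsto f(t_1,\dots,t_r)$, for $f\in\Sigma$ of rank $r\ge 0$ and terms $t_j$;
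\item $\hat f_i\colon (t_1,\dots,t_{r-1})\mapsto f(t_1,\dots,t_{i-1},x,t_i,\dots,t_{r-1})$, for $f\in\Sigma$ of rank $r$, $1\le i\le r$ and terms $t_j$;
\item $\sub\colon (s,t)\mapsto s(t)$, for a context $s$ and a term $t$;
\item $\circ\colon (s,t)\mapsto s(t)$, for contexts $s$ and $t$.
\end{itemize}
Let $\Gamma$ be the set of these operation symbols, $\gamma\ge2$ their number and $k\ge2$ their maximal rank. Logarithms without a base are binary.

\subsection{Circuits}

A \emph{circuit} $\Circ$ over $\A(\Sigma)$ is a dag with a distinguished output gate. Each gate has a label from $\Gamma$ and an ordered list of successors, which supply arguments of the right number and sorts. The \emph{size} $|\Circ|$ is the number of gates, and the \emph{depth} is the length of a longest path. If the output gate evaluates to the term $t$, then $\Circ$ is a \emph{normal form TSLP for $t$}. In the language of grammars, gates are nonterminals, and the four kinds of operations are the four kinds of normal form productions.

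An \emph{address} is a string $\rho=d_1\cdots d_\ell$ over $\{1,\dots,k\}$. For a gate $u$, let $\rho(u)$ be the gate reached from $u$ by moving to the $d_1$-th successor, then to the $d_2$-th successor, and so on, provided these exist. The \emph{extended connection representation} (\emph{EC-representation}) consists of $\Circ$ and all triples $(u,\rho,v)$ with $\rho(u)=v$ and $k^{|\rho|+1}\le|\Circ|$. To be definite, we code $\rho$ by the number with base-$k$ digits $1,d_1-1,\dots,d_\ell-1$.

\subsection{Circuit complexity and logic}

Throughout, $\TC^0$ means DLOGTIME-uniform $\TC^0$. A function is computable in $\TC^0$ if and only if its output can be defined, on tuples of input positions, in FOM, that is, in first-order logic with order, the BIT predicate and majority quantifiers \cite{BIS90,Imm99}. Such functions are closed under composition. Below, \emph{definable} means definable in FOM.

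On inputs of size $n$, a formula can quantify over numbers bounded by a polynomial in $n$, add and multiply them, and count the tuples in a definable set. It can therefore quantify over addresses of length $O(\log n)$ and read their letters.\footnote{This needs the powers of $k$. For a prime $p$ we have $y=p^i$ if and only if $y$ has exactly $i$ divisors greater than one and all of them are multiples of $p$. The number $k^i$ is a fixed product of such powers.} Any definable set of tuples may serve as the output domain, since it can be numbered consecutively by counting lexicographically smaller members.

\section{Representations of terms and dags}

The \emph{ancestor representation} of a term consists of its nodes, their labels, the $i$-th child relations and the relation $\preceq$. We need two routine conversions, one for the input and one for the output. They are known from \cite{EJT12} and \cite{GL19}, respectively, and we include proofs.

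\begin{lemma}\label{lem:input}
The ancestor representation of a term that is given as a string can be computed in $\TC^0$.
\end{lemma}

\begin{proof}
The nodes are the positions that carry a letter of $\Sigma$. We have $u\prec v$ if and only if $u<v$ and, for every position $y$ with $u<y\le v$, the positions $u+1,\dots,y$ carry more opening than closing parentheses. The parent of $v$ is its last proper ancestor, and $v$ is the $i$-th child if exactly $i-1$ earlier nodes have the same parent.
\end{proof}

Let $\T$ be a term over $\A(\Sigma)$, that is, a circuit that is a tree with the root as output gate. Write $u\equiv v$ if the subterms of $\T$ at $u$ and $v$ are syntactically equal. Identifying equivalent nodes gives a circuit $\mindag(\T)$, the \emph{minimal dag}, with the same value and depth as $\T$.

\begin{lemma}\label{lem:output}
Let $c\ge1$ be a constant. From the ancestor representation of a term $\T$ over $\A(\Sigma)$ with $N$ nodes and depth at most $c\log(2N)$, one can compute the EC-representation of $\mindag(\T)$ in $\TC^0$.
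\end{lemma}

\begin{proof}
Only addresses $\rho=d_1\cdots d_\ell$ with $\ell\le c\log(2N)$ matter. Let $\delta(u)$ be the number of proper ancestors of $u$. The relation $\rho(u)=v$ is definable: it says that $u\preceq v$, that $\delta(v)-\delta(u)=\ell$, and that every $z$ with $u\prec z\preceq v$ is the $d_{\delta(z)-\delta(u)}$-th child of its parent. Hence $u\equiv v$ is definable: it says that for every $\rho$ the nodes $\rho(u)$ and $\rho(v)$ are both undefined, or both defined with the same label.

Represent each $\equiv$-class by its least node, which keeps its label. The output gate is the class of the root. In $\mindag(\T)$, the address $\rho$ leads from the class of $u$ to the class of $v$ if and only if $\rho(u)\equiv v$ holds in $\T$. This defines the edges (take $|\rho|=1$) and the triples of the EC-representation.
\end{proof}

\section{Hierarchical decompositions via heavy paths}

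Fix a term $t$ over $\Sigma$ of size $n$. We define a term $\D$ over $\A(\Sigma)$ with value $t$, show that it is computable in $\TC^0$, and bound its depth and the size of its minimal dag.

\subsection{Blocks}

For a node $v$ of $t$, let $|v|$ be the size of the subterm at $v$. If $v$ is not a leaf, its \emph{heavy child} $v'$ is the leftmost child of maximal size. The other children are \emph{light}, and every light child $z$ of $v$ satisfies $|z|<|v|/2$. A \emph{heavy path} starts in the root or in a light child and follows heavy children down to a leaf. The heavy paths partition the nodes of $t$.

With the convention $|v'|=0$ for a leaf $v$, the \emph{weight} and the \emph{key} of $v$ are
\[
w(v)=|v|-|v'| \qquad\text{and}\qquad \kappa(v)=|v|+|v'|.
\]
For every inner node $v$ we have
\begin{equation}\label{eq:gap}
\kappa(v)-\kappa(v')=w(v)+w(v')>0,
\end{equation}
so the keys strictly decrease down a heavy path.

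A \emph{dyadic interval} is a set of integers $\{a2^i,\dots,(a+1)2^i-1\}$ with integers $a,i\ge0$. Any two dyadic intervals are disjoint or nested. A \emph{block} is a non-empty set of the form
\[
P_I=\{v\in P\mid \kappa(v)\in I\},
\]
where $P$ is a heavy path and $I$ is a dyadic interval. By \eqref{eq:gap}, a block is a contiguous part of its heavy path. Every heavy path and every singleton $\{v\}$ is a block.

Suppose that the block $B$ runs from $u$ down to $v$. If $v$ is a leaf, let $t[B]$ be the subterm at $u$. Otherwise, let $t[B]$ be the context that arises from this subterm when the subterm at $v'$ is replaced by $x$. Let $V[B]$ be the set of nodes of $t$ that make up $t[B]$. It consists of $B$ and the subtrees at the light children of the nodes of $B$. The \emph{weight} of $B$ is
\[
w(B)=|V[B]|=\sum_{z\in B}w(z).
\]

\begin{definition}\label{def:D}
The nodes of $\D$ are the blocks. The label and the children of a block $B$ on the heavy path $P$ are given by the following rules.
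\begin{itemize}
\item[(a)] If $B=\{v\}$ for a leaf $v$, then $B$ has the label of $v$ and no children.
\item[(b)] If $B=\{v\}$, where $v$ has label $f$ and $v'$ is its $i$-th child, then $B$ has label $\hat f_i$. Its children are the heavy paths that start in the light children of $v$, from left to right.
\item[(c)] If $B$ has at least two nodes, let $I$ be the shortest dyadic interval with $B=P_I$. Let $I_1$ be its upper and $I_0$ its lower half. The children of $B$ are $P_{I_1}$ and $P_{I_0}$, in this order; both are non-empty by the choice of $I$. The label of $B$ is $\sub$ if $B$ contains a leaf, and $\circ$ otherwise.
\end{itemize}
\end{definition}

\begin{example}
Let $t=f(a,g(f(g(b),f(a,b))))$. The nodes on the heavy path of the root have sizes $9,7,6,3,1$ and keys $16,13,9,4,1$. Rule (c) first splits off the key $16$ and then separates $13,9$ from $4,1$. Altogether,
\[
\D=\sub\Bigl(\hat f_2(a),\ \sub\bigl(\hat g_1\circ\hat f_2(\sub(\hat g_1,b)),\ \sub(\hat f_1(b),a)\bigr)\Bigr).
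\]
\end{example}

\begin{lemma}\label{lem:correct}
Weights strictly decrease along the edges of $\D$. For every block $B$, the part $\D_B$ of $\D$ that is reachable from $B$ is a tree with fewer than $2w(B)$ nodes and value $t[B]$. Its nodes are exactly the blocks $C\subseteq V[B]$.
\end{lemma}

\begin{proof}
Let $B$ lie on $P$ and have the children $B_1,\dots,B_q$. The sets $V[B_j]$ partition $V[B]\setminus B$ in cases (a) and (b), and they partition $V[B]$ into two parts in case (c). This gives the first claim. We prove the others by induction on $w(B)$.

Every block $C\subseteq V[B]$ other than $B$ is contained in some $V[B_j]$. Indeed, if $C$ is not on $P$, then it lies in the subtree at a light child of a node of $B$, and the partition does not divide this subtree. If $C=P_J$, then $C\subsetneq B$, so we are in case (c). Here $J$ meets $I$ without containing it, and hence lies in $I_0$ or in $I_1$.

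By induction, the $\D_{B_j}$ are therefore disjoint trees which together consist of all blocks $C\subseteq V[B]$ other than $B$. In all three cases they have at most $\sum_j(2w(B_j)-1)\le2w(B)-2$ nodes. Finally, the label of $B$ is the operation that builds $t[B]$ from $t[B_1],\dots,t[B_q]$. For case (c), note that $P_{I_1}$ lies directly above $P_{I_0}$ on $P$.
\end{proof}

Apply the lemma to the heavy path of the root. It shows that $\D$ is a term over $\A(\Sigma)$ with value $t$. It has at least $n$ nodes, namely the singletons, and fewer than $2n$. Moreover, for all blocks $B$ and $C$,
\begin{equation}\label{eq:anc}
B\text{ is an ancestor of }C\text{ in }\D\iff C\subseteq V[B].
\end{equation}

\begin{lemma}\label{lem:definable}
The ancestor representation of $\D$ can be computed in $\TC^0$ from that of $t$.
\end{lemma}

\begin{proof}
The number $|v|$ is obtained by counting the nodes $z$ with $v\preceq z$. So heavy children and keys are definable. The heavy path that starts in $u$ consists of all $v\succeq u$ such that no $z$ with $u\prec z\preceq v$ is a light child. All keys are below $2n$, so dyadic intervals with endpoints below $4n$ suffice. Thus a formula can quantify over heavy paths $P$ (given by their first nodes) and dyadic intervals $I$ (given by their endpoints), and test whether $v\in P_I$.

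Represent a block by the pair $(u,v)$ of its first and last node. Then the set of blocks is definable, and rules (a)--(c) are first-order conditions in the notions just defined. A node $z$ belongs to $V[B]$ if and only if $u\preceq z$ and, in case $v$ is not a leaf, $v'\not\preceq z$. So \eqref{eq:anc} defines the ancestor relation.
\end{proof}

\subsection{Depth $\log n$ and size $n/\log n$}

Both bounds come from the next lemma. It also explains the choice of the keys: in a block with at least two nodes, the spread of the keys equals the weight up to a factor of two.

\begin{lemma}\label{lem:eight}
Let $m=2^i$ with $i\ge0$. Every downward path in $\D$ contains at most eight blocks $B$ with $m\le w(B)<2m$.
\end{lemma}

\begin{proof}
Since weights decrease, these blocks form a contiguous subpath $\pi$. At most one edge of $\pi$ comes from rule (b). Otherwise, the first such edge leads to a heavy path $P$, and the second leads from some $\{v\}\subseteq P$ to the heavy path $Q$ that starts in a light child $z$ of $v$. Then $w(Q)=|z|<|v|/2\le w(P)/2<m$, a contradiction.

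So $\pi$ consists of at most two chains $B_1\supsetneq B_2\supsetneq\cdots$. A chain contains at most one singleton, and it remains to show that it contains at most three other blocks. Let $B=P_I$ be one of these, running from $u$ down to $v\neq u$. Summing \eqref{eq:gap} along $B$ gives $\kappa(u)-\kappa(v)=2w(B)-w(u)-w(v)$, and therefore
\[
m\le w(B)\le\kappa(u)-\kappa(v)<2w(B)<4m.
\]
By the lower bound, $I$ has more than $m$ elements, hence at least $2m$. Thus $B$ is a disjoint union of blocks $P_J$ with $|J|=2m$. By the upper bound, the keys of $B$ meet at most three such intervals $J$. So the number of blocks in this union is $1$, $2$ or $3$, and it strictly decreases along the chain.
\end{proof}

\begin{proposition}\label{prop:bounds}
The depth of $\D$ is less than $8\log(2n)$. If $n\ge\gamma^4$, then $\mindag(\D)$ has at most $128\,n/\log_\gamma n+\sqrt n$ gates.
\end{proposition}

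\begin{proof}
All weights lie between $1$ and $n$. By Lemma~\ref{lem:eight}, a path has at most $8(\lfloor\log n\rfloor+1)$ nodes, which proves the depth bound.

Let $m$ be a power of two. For a node $v$ of $t$, the blocks $B$ with $v\in V[B]$ are the ancestors of $\{v\}$ by \eqref{eq:anc}, so they form a path. Hence $v$ lies in at most eight sets $V[B]$ with $m\le w(B)<2m$. Each of these sets has at least $m$ elements, so there are at most $8n/m$ such blocks. Summing over $m,2m,4m,\dots$ shows that at most $16n/m$ blocks have weight at least $m$.

For every other block $B$, the subterm $\D_B$ has fewer than $2m$ nodes by Lemma~\ref{lem:correct}. A term is determined by its sequence of labels in preorder, so there are fewer than $\gamma^{2m}$ different subterms of this kind. Altogether,
\[
|\mindag(\D)|\le 16n/m+\gamma^{2m}.
\]
Now take for $m$ the power of two with $\frac18\log_\gamma n<m\le\frac14\log_\gamma n$.
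\end{proof}

The threshold $m$ occurs only in the analysis. The algorithm treats small and large blocks alike.

\section{Balancing over free and arbitrary algebras}

\begin{theorem}[universal balancing theorem \cite{GL19}]\label{thm:main}
For every finite ranked alphabet $\Sigma$ there is a function in DLOGTIME-uniform $\TC^0$ that maps each term $t$ over $\Sigma$ of size $n$ to the EC-representation of a normal form TSLP for $t$ of depth $O(\log n)$ and size $O(n/\log n)$.
\end{theorem}

\begin{proof}
Compute the ancestor representation of $t$ by Lemma~\ref{lem:input} and that of $\D$ by Lemma~\ref{lem:definable}. Since $\D$ has at least $n$ nodes and depth less than $8\log(2n)$, Lemma~\ref{lem:output} applies with $c=8$ and yields the EC-representation of $\mindag(\D)$. This circuit over $\A(\Sigma)$ has value $t$ by Lemma~\ref{lem:correct}, and the required depth and size by Proposition~\ref{prop:bounds}.
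\end{proof}

The version for an arbitrary algebra $\A$ over $\Sigma$ follows as in \cite{GL19}. In $\A$, a term denotes an element and a context denotes a unary function. The elements of $\A$ and these functions form a two-sorted algebra $\F(\A)$ with operation symbols $\Gamma$. Here $\hat f_i$ fixes all arguments of $f$ except the $i$-th, $\sub$ is application, and $\circ$ is composition.

\begin{theorem}[\cite{GL19}]\label{thm:algebra}
A term over $\A$ of size $n$ can be converted in $\TC^0$ into the EC-representation of a circuit over $\F(\A)$ that has the same value, depth $O(\log n)$ and size $O(n/\log n)$.
\end{theorem}

\begin{proof}
Sending terms and contexts to what they denote is a homomorphism from $\A(\Sigma)$ to $\F(\A)$. So it suffices to read the circuit of Theorem~\ref{thm:main} over $\F(\A)$.
\end{proof}

The applications in \cite{GL19} to expression evaluation, semirings and regular expressions do not depend on how the balanced circuit was found. They can therefore be based on the present proof without change.

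\section{Future work}

We have not tried to optimize the constants in Proposition~\ref{prop:bounds}. It would be interesting to know how close a $\TC^0$ construction can come to the leading constants, for depth and for size, that are achievable when the running time is unrestricted.

\end{document}
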